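# The Brill–Noether–Petri theorem on arbitrary K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which linear systems on complex K3 surfaces contain a Petri general curve. For an ample system this happens exactly when the surface is Brill–Noether general in Mukai's sense. For big base point free systems one further condition is necessary and sufficient. We also prove, in every rank, the stability criterion for rigid Lazarsfeld–Mukai bundles expected by Bayer, Kuznetsov and Macrì. Finally, we determine, up to a factor of 8, the maximal number of elliptic pencils of minimal degree in large even genus, addressing a question of Hoff and Knutsen.

## 1. Introduction

A smooth curve $C$ of genus $g$ is *Brill–Noether general* if $h^0(A)h^1(A)\le g$ for every line bundle $A$. It is *Petri general* if the multiplication map
$$H^0(A)\otimes H^0(K_C-A)\to H^0(K_C)$$
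is injective for every $A$. The first property only excludes linear series with negative Brill–Noether number. The second says that every scheme $G^r_d(C)$ is smooth of the expected dimension [ACGH].

Let $S$ be a complex K3 surface and $L$ a big and nef class with $L^2=2g-2$. Write $D>0$ if the class $D$ is effective and nonzero, and $D\le D'$ if $D'-D$ is effective or zero. Mukai [Mu2] calls $(S,L)$ *Brill–Noether general* if

**(BN)** $\quad h^0(D)\,h^0(D')<h^0(L)$ whenever $D,D'>0$ and $D+D'=L$.

### Previous results

* Lazarsfeld [La] proved that the general curve in $|L|$ is Petri general if every member of $|L|$ is integral, for example if $\operatorname{Pic}S=\mathbb ZL$.
* On other K3 surfaces, Aprodu–Farkas [AF] and Lelli-Chiesa [LC1] studied pencils and nets by counting parameters.
* Shatova [Sh, Thm. 1.5] proved that (BN) makes every smooth curve in $|L|$ Brill–Noether general. Haburcak had proved this for $g\le19$ [Ha1], and later gave another proof for all $g$ [Ha2].
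* Under (BN), Shatova [Sh, Thm. 1.8] proved injectivity of the Petri map on the general curve when $h^0(A)h^1(A)=g$, provided $S$ has no special Mukai class of the corresponding type.

Here, for $g=rs$, a *special Mukai class of type $(r,s)$* is a base point free class $\Xi$ with $h^0(\Xi)=r$, $h^1(\Xi)=0$ and $\Xi\cdot L=(r-1)(s+1)$. For $r=2$ these are the elliptic pencils of minimal degree studied by Hoff and Knutsen [HK].

### New results

**Theorem 1.** *Let $L$ be ample. Then $|L|$ contains a smooth Petri general curve if and only if $(S,L)$ satisfies* (BN).

Petri generality is open, so the general curve in $|L|$ is then Petri general. There is no restriction on the genus, the Picard lattice or the linear series. The condition can be checked on the lattice (Proposition 3.2). In particular, if all smooth curves of an ample system violate the Petri condition, they all carry a series with negative Brill–Noether number.

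Without ampleness the statement is false (Example 5.1). The exact criterion involves a second condition:

**(H)** $\quad h^0(D)\,h^0(D')\le h^0(D+D')$ whenever $D,D'>0$ and $D+D'\le L$.

**Theorem 2.** *Let $L$ be big and base point free. The general curve in $|L|$ is Petri general if and only if* (BN) *and* (H) *hold.*

The next theorem concerns the Lazarsfeld–Mukai bundles $E_{C,A}$, recalled in §2. Stability means slope stability with respect to $L$.

**Theorem 3.** *Let $g=rs$ with $r,s\ge2$.*

*(a) Let $C\in|L|$ be a smooth Brill–Noether general curve, and let $h^0(A)=r$, $h^1(A)=s$. Then $E_{C,A}$ fails to be stable if and only if $A$ is the restriction of a special Mukai class of type $(r,s)$.*

*(b) Suppose $L$ is ample,* (BN) *holds and $g>4$. Then there is a unique semistable torsion-free sheaf of rank $r$ with $c_1=L$ and $\chi=r+s$. It is a stable, globally generated Lazarsfeld–Mukai bundle.*

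Bayer, Kuznetsov and Macrì proved the "only if" part of (a) for $r\in\{2,3\}$, Petri general $C$ and Gieseker stability [BKM, Thm. 1.3]. They expected it for all $r$ and left this open [BKM, §1.4]. Existence statements like (b) go back to Mukai; see also [Ka] and the discussion in [BKM, §1.5]. We include (b) because our method gives a short complete proof.

For even $g\ge4$, a Petri general curve has $\mathrm{Cat}(g/2)$ pencils of degree $g/2+1$, where $\mathrm{Cat}(n)=\frac1{n+1}\binom{2n}{n}$. Let $\nu(g)$ be the maximal number of elliptic pencils of that degree on a Brill–Noether general $(S,L)$ with $L$ ample. Hoff and Knutsen found $\nu(4)=2$, $\nu(6)=5$ and $\nu(8)=9$, and asked about higher genus.

**Theorem 4.** *We have $\nu(g)\le2^{19}$ for all even $g\ge4$, and $\nu(g)\ge2^{16}$ for all sufficiently large even $g$. Moreover, $\nu(g)<\mathrm{Cat}(g/2)$ for all even $g\ge8$.*

Thus on every such surface of even genus $g\ge8$, the general curve has a minimal pencil that is not induced by an elliptic pencil, and its bundle is stable. The contrary phenomenon found in [HK] occurs only in genus 4 and 6.

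The main step towards Theorems 1 and 2 is Proposition 4.3. It shows that (H) excludes nilpotent endomorphisms of Lazarsfeld–Mukai bundles in all ranks at once. A non-simple bundle is then a direct sum of simple ones, and such sums are too rare to occur on the general curve.

## 2. Preliminaries

For divisor classes put $\chi(D)=D^2/2+2$, $g(D)=\chi(D)-1$, and
$$\delta(D,D')=\chi(D)\chi(D')-\chi(D+D')=g(D)g(D')+1-D\cdot D'.$$
For a sheaf $E$ of rank $r_E$ put $b(E)=h^0(E)-r_E$. Riemann–Roch gives $\chi(E)=2r_E+\operatorname{ch}_2E$ and
$$\chi(E,F)=r_E\chi(F)+r_F\chi(E)-2r_Er_F-c_1(E)\cdot c_1(F).\tag{2.1}$$

We use two results of Saint-Donat [SD].

* If $D>0$ and $|D|$ has no fixed component, then $|D|$ is base point free. Either its general member is irreducible and $h^1(D)=0$, or $D=mF$ with $m\ge2$ and $|F|$ an elliptic pencil.
* If the big and nef class $L$ has base points, then $L=gF+\Gamma$ with $|F|$ an elliptic pencil and $\Gamma$ a curve.

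Let $C\in|L|$ be smooth. Suppose $A$ and $K_C-A$ are globally generated, with $h^0(A)=r$ and $h^1(A)=s$. The *Lazarsfeld–Mukai bundle* $E=E_{C,A}$ is defined by the dual sequences
$$0\to E^\vee\to H^0(A)\otimes\mathcal O_S\to A\to0,\qquad 0\to H^0(A)^\vee\otimes\mathcal O_S\to E\to K_C-A\to0.\tag{2.2}$$
It is globally generated of rank $r$, with $c_1(E)=L$, $b(E)=s$ and $H^1(E)=H^2(E)=0$ [La]. Conversely, a bundle with these properties arises in this way from the degeneracy curve of $r$ general sections.

A finite-dimensional $\mathbb C$-algebra with no nonzero element of square zero is isomorphic to $\mathbb C^k$. So a bundle with no nonzero endomorphism of square zero is a direct sum of $k$ simple bundles, where $k=\dim\operatorname{End}$.

## 3. The conditions (BN) and (H)

**Lemma 3.1.** *Assume* (H).

*(a) There is no $D$ with $h^0(D)\ge2$ and $2D\le L$.*

*(b) If $D,D'>0$ have no fixed components and $D+D'\le L$, then $h^0=\chi$ for $D$, $D'$ and $D+D'$. Hence $\delta(D,D')\le0$. The inequality is strict if $D+D'=L$ and* (BN) *holds.*

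*Proof.* In (a) we may replace $D$ by an irreducible curve with $D^2\ge0$. Then $h^0(2D)$ is $3$ if $D^2=0$, and $2D^2+2$ otherwise. This is less than $h^0(D)^2=(D^2/2+2)^2$, contradicting (H). By (a), none of the classes in (b) is of the form $mF$ with $m\ge2$, so (b) follows. ∎

**Proposition 3.2.** *Let $L$ be ample. If* (BN) *or* (H) *fails, there is a decomposition*
$$L=D_1+D_2,\qquad D_i>0,\quad D_i^2\ge0,\quad\delta(D_1,D_2)\ge0.\tag{3.1}$$
*Conversely, such a decomposition violates* (BN). *In particular,* (BN) *implies* (H) *and base point freeness of $L$.*

*Proof.* The converse follows from $h^0(D_i)\ge\chi(D_i)\ge2$.

Suppose (H) fails for some pair. Both classes have $h^0\ge2$, and we replace them by their moving parts. If one of them is $mF$ with $m\ge2$, we take the pair $(F,F)$ instead. We obtain $D_1,D_2>0$ with
$$D_1+D_2\le L,\qquad\chi(D_i)\ge2,\qquad\delta(D_1,D_2)\ge1.$$

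We enlarge this pair until its sum is $L$. (Related absorption arguments appear in [Sh] and [AHK].) Let $\Delta\in|L-D_1-D_2|$ be nonzero. Choose a nonzero subdivisor $Z$ of $\Delta$ that is maximal subject to $Z^2\ge-2$. Then $Z\cdot(\Delta-Z)\le0$. Otherwise some component $\Gamma$ of $\Delta-Z$ has $Z\cdot\Gamma\ge1$, and then $(Z+\Gamma)^2\ge-2$.

Put $a_i=D_i\cdot Z$ and $e=Z^2/2\ge-1$. Ampleness gives
$$1\le L\cdot Z\le a_1+a_2+2e.$$
Number the classes so that $a_1\ge a_2$, and so that $\chi(D_2)\ge\chi(D_1)$ if $a_1=a_2$. Replace $D_1$ by $D_1+Z$. This increases $\chi(D_1)$ by $a_1+e\ge1$, and it changes $\delta$ by
$$(\chi(D_2)-2)(a_1+e)+(a_1-a_2)+e.$$
The change is nonnegative unless $\chi(D_1)=\chi(D_2)=2$, in which case it is at least $-1$. That case can occur only at the first step. After finitely many steps we reach (3.1).

Now suppose (H) holds. Then $L$ is base point free by Lemma 3.1(a). If $L=D+D'$ violates (BN), both classes must therefore have $h^0\ge2$. Their moving parts $M,M'$ satisfy
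$$h^0(L)\le\chi(M)\chi(M')\le h^0(M+M').$$
This forces $M+M'=L$, and gives (3.1). ∎

## 4. Nilpotent endomorphisms

Throughout this section we assume (H).

Call a nonzero vector bundle $E$ *admissible* if it is globally generated off a finite set and $\operatorname{Hom}(E,\mathcal O_S)=0$, that is, $H^2(E)=0$. Such bundles appear in [GL] and [LC2].

If $E$ is admissible, then $b(E)\ge1$ and $c_1(E)>0$, since otherwise $r_E$ general sections would trivialize $E$. The system $|c_1(E)|$ has no fixed component. The double dual of a nonzero torsion-free quotient of $E$ is again admissible.

We need a form of Clifford's inequality; compare [GL] and [LC2].

**Lemma 4.1.** *Let $E$ be admissible with $D=c_1(E)\le L$. Then*
$$h^0(E)\le\chi(D),\qquad|\operatorname{ch}_2E|\le\chi(D)-2.$$
*If $\operatorname{ch}_2E=\chi(D)-2$, then $H^1(E)=0$.*

*Proof.* Let $r=r_E$, and let $\Gamma\in|D|$ be the degeneracy curve of $r$ general sections. We claim that $\Gamma$ is integral.

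Let $S^0$ be the open set where $E$ is generated. The scheme
$$\{(x,\sigma)\in S^0\times H^0(E)^r:\det\sigma(x)=0\}$$
is integral, because the generic determinant is irreducible. So the geometric generic fibre over $H^0(E)^r$ is reduced, and its components are Galois conjugate. Hence $\Gamma$ is reduced and its components all have the same class in $\operatorname{Pic}S$. Two distinct components would contradict Lemma 3.1(a). This proves the claim.

The cokernel $B$ of $\mathcal O_S^r\to E$ is a torsion-free sheaf of rank one on $\Gamma$, with
$$b:=h^0(B)=b(E)\ge1,\qquad a:=h^1(B)=r+h^1(E)\ge1.$$
The pairing $H^0(B)\times\operatorname{Hom}(B,\omega_\Gamma)\to H^0(\omega_\Gamma)$ has no zero divisors. Hopf's lemma gives $a+b-1\le g(D)$, that is, $a+b\le\chi(D)$.

Since $h^0(E)\le a+b$ and $\operatorname{ch}_2E=b-a$, the inequalities follow. If $b-a=\chi(D)-2$, then $a=1$, so $h^1(E)=0$. ∎

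Call a map $f:Q\to I$ of admissible bundles *bad* if it is surjective off a finite set and $c_1(Q)+c_1(I)\le L$.

**Lemma 4.2.** *Let $G$ be a saturated subsheaf of an admissible bundle $Q$, with $2c_1(Q)-c_1(G)\le L$. If $G$ has an endomorphism $\psi\ne0$ with $\psi^2=0$, then there is a bad map whose kernel has rank less than $r_G$.*

*Proof.* Let $G_1$ be the saturation of $\operatorname{im}\psi$ in $G$, and let $G_2=\ker\psi$. Then $0\ne G_1\subset G_2\subsetneq G$ and $c_1(G_1)+c_1(G_2)\ge c_1(G)$. So the natural map $(Q/G_1)^{\vee\vee}\to(Q/G_2)^{\vee\vee}$ is bad. Its kernel has rank $r_{G_2}-r_{G_1}<r_G$. ∎

**Proposition 4.3.** *There are no bad maps.*

*Proof.* Suppose there is one. Choose a bad map $f:Q\to I$ whose kernel $G$ has the least possible rank $t$. The sheaf $G$ is locally free. Put
$$D=c_1(Q),\qquad D'=c_1(I),\qquad\sigma=\chi(D)+\chi(D'),\qquad n=t+2,$$
and
$$e=\chi(D+D')-n(\sigma-n).$$

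*Step 1: the structure of $G$.* If $t=0$, then $D=D'$, contradicting Lemma 3.1(a). So $t\ge1$.

Next, $H^0(G)=0$. Otherwise a section would give a saturated rank one subsheaf $G_0\subset G$ with $c_1(G_0)\ge0$, and $(Q/G_0)^{\vee\vee}\to I$ would be bad with a smaller kernel.

By Lemma 4.2 and minimality, $G$ has no nonzero endomorphism of square zero. Hence $G=G_1\oplus\dots\oplus G_k$ with the $G_i$ simple and $\operatorname{End}G=\mathbb C^k$. Serre duality gives
$$\tfrac12\chi(G,G)\le k\le t.\tag{4.1}$$

*Step 2: an inequality for every splitting.* Let $G=G'\oplus G''$, where a summand may be zero. Put $\alpha=c_1(G')$ and $\beta=c_1(G'')$. The admissible bundles $(Q/G')^{\vee\vee}$ and $(Q/G'')^{\vee\vee}$ have first Chern classes $D-\alpha$ and $D-\beta$, whose sum is $D+D'$.

Since $H^0(G)=0$, each of these bundles has at least $h^0(Q)\ge r_Q+1\ge n$ independent sections. By Lemma 4.1, both $x=\chi(D-\alpha)$ and $y=\chi(D-\beta)$ are at least $n$. Expanding the squares gives $x+y=\sigma-\alpha\cdot\beta$. By Lemma 3.1(b),
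$$\chi(D+D')\ge xy\ge n(x+y-n).$$
Therefore
$$e\ge-n\,\alpha\cdot\beta.\tag{4.2}$$
The trivial splitting gives $e\ge0$.

*Step 3: Riemann–Roch.* We have
$$\operatorname{ch}_2G=\operatorname{ch}_2Q-\operatorname{ch}_2I+\operatorname{length}(\operatorname{coker}f).$$
By Lemma 4.1, $\operatorname{ch}_2G=4-\sigma+\varepsilon$ for an integer $\varepsilon\ge0$. If $\varepsilon=0$, then $f$ is surjective and $H^1(I)=0$, so $H^2(G)=0$.

Also $\frac12c_1(G)^2=\frac12(D-D')^2=2\sigma-6-\chi(D+D')$. Thus
$$\tfrac12\chi(G,G)=t^2+t\operatorname{ch}_2G-\tfrac12c_1(G)^2=2+t\varepsilon+e.\tag{4.3}$$
Comparing with (4.1), we find $\varepsilon=0$ and $e<n$. So $H^2(G)=0$, and (4.2) shows that $\alpha\cdot\beta\ge0$ for every splitting.

*Step 4: the contradiction.* By (4.3), $\chi(G,G)\ge4$, so $k\ge2$. Since $H^0(G)=H^2(G)=0$, every summand of $G$ has $\chi\le0$. Formula (2.1) now gives $\chi(G',G'')\le-2$ for every nontrivial splitting. Hence
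$$\chi(G,G)=\sum_{i=1}^k\Big(\chi(G_i,G_i)+\chi\big(G_i,\textstyle\bigoplus_{j\ne i}G_j\big)\Big)\le k(2-2)=0.$$
This is a contradiction. ∎

Taking $G=Q=E$ in Lemma 4.2, we obtain the following.

**Corollary 4.4.** *Every admissible bundle $E$ with $c_1(E)\le L$ is a direct sum of simple bundles.*

## 5. Proof of Theorems 1 and 2

### Necessity

Let $C\in|L|$ be Petri general, and let $D,D'>0$ with $D+D'\le L$. The spaces $H^0(D)$ and $H^0(L-D)$ restrict injectively to $C$. So the composite
$$H^0(D)\otimes H^0(L-D)\to H^0(L)\to H^0(K_C)$$
is injective, which gives (BN). Its restriction to $H^0(D)\otimes H^0(D')$ factors through $H^0(D+D')$, which gives (H).

### Sufficiency

By Proposition 3.2 it is enough to treat Theorem 2. Assume (BN) and (H).

If $C$ is not Petri general, choose $A$ with non-injective Petri map and with $h^0(A)h^1(A)$ maximal. Removing a base point of $A$ or of $K_C-A$ would preserve non-injectivity and increase this product. So we need only consider $A$ with both $A$ and $K_C-A$ globally generated. Fix $r=h^0(A)$ and $s=h^1(A)$; there are finitely many choices.

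**Claim 1.** *For very general $C\in|L|$, every such $E_{C,A}$ is simple.*

By Corollary 4.4, a non-simple $E=E_{C,A}$ is a sum $E_1\oplus\dots\oplus E_k$ of $k\ge2$ simple bundles. Each $E_i$ is admissible with $H^1(E_i)=0$. Put
$$r_i=r_{E_i},\quad s_i=b(E_i)\ge1,\quad D_i=c_1(E_i),\quad g_i=g(D_i),\quad\rho_i=g_i-r_is_i.$$
By Mukai [Mu1], the moduli space of simple sheaves is smooth at $E_i$ of dimension $2-\chi(E_i,E_i)=2\rho_i$. In particular $\rho_i\ge0$.

Consider pairs $(E,V)$, where $E$ is such a sum and $V\subset H^0(E)$ is an $r$-dimensional subspace with smooth degeneracy curve. They are parametrized by countably many varieties, each of dimension $2\sum\rho_i+rs$ for the corresponding invariants.

The torus $(\mathbb C^*)^k/\mathbb C^*$ acts on the choices of $V$ and preserves the degeneracy curve. The action is free. Indeed, a subspace fixed by a non-scalar element splits along a nontrivial decomposition of $E$, so its degeneracy curve is a sum of two nonzero effective divisors.

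Hence the image of each parameter variety in $|L|\cong\mathbb P^g$ has dimension at most
$$d=2\sum\rho_i+rs-(k-1).$$
Since $g=\sum g_i-(k-1)+\sum_{i<j}D_i\cdot D_j$, we get
$$g-d=\sum_{i<j}(D_i\cdot D_j-r_is_j-r_js_i)-\sum\rho_i.$$
Moreover,
$$r_is_j+r_js_i\le1+r_is_ir_js_j\le1+g_ig_j-\rho_i-\rho_j.$$
Therefore
$$g-d\ge-\sum_{i<j}\delta(D_i,D_j)+(k-2)\sum\rho_i.$$

Every $\delta(D_i,D_j)$ is nonpositive by Lemma 3.1(b). Suppose they all vanish, so that $D_i\cdot D_j=g_ig_j+1$ and $g(D_i+D_j)=g_i+g_j+g_ig_j$. Each of the following cases contradicts Lemma 3.1(b).

* If $k=2$, then $D_1+D_2=L$ and $\delta(D_1,D_2)=0$.
* If $k=3$, then $D_1+D_2+D_3=L$ and $\delta(D_1+D_2,D_3)=g_1g_2g_3-1\ge0$.
* If $k\ge4$, then $\delta(D_1+D_2,D_3+D_4)\ge g_1+g_2+g_3+g_4-2>0$.

So $d<g$, which proves Claim 1.

**Claim 2.** *For general $C\in|L|$, if $E_{C,A}$ is simple, then the Petri map of $A$ is injective.*

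This is Lazarsfeld's argument [La], which we recall. Take the relative Picard scheme over the smooth curves of $|L|$; it is smooth of dimension $2g$. Let $\mathcal W$ be the locally closed determinantal subscheme where $(h^0,h^1)=(r,s)$ and both $A$ and $K_C-A$ are generated. Every component of $\mathcal W$ has dimension at least $2g-rs$.

A tangent vector to $\mathcal W$ is a first-order deformation of $(C,A)$ along which all sections extend. By (2.2), it induces a first-order deformation of the pair $(E,V)$, where $V=H^0(A)^\vee\subset H^0(E)$. The deformation of $(C,A)$ is recovered as the cokernel of $E^\vee\to V^\vee\otimes\mathcal O$. If $E$ is simple, the tangent space therefore has dimension at most
$$\dim\operatorname{Ext}^1(E,E)+\dim\operatorname{Hom}(V,H^0(E)/V)=2(g-rs)+rs=2g-rs.$$

So the open subset of $\mathcal W$ where $E$ is simple is smooth of dimension $2g-rs$. By generic smoothness, its fibre over a general $C$ is empty or smooth of dimension $g-rs$. The tangent space to this fibre at $A$ is the annihilator of the image of the Petri map [ACGH, IV.4.2]. Hence that map has rank $rs$, which proves Claim 2.

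Thus the very general curve in $|L|$ is Petri general. By openness, so is the general curve. ∎

**Example 5.1.** Let $S$ be the minimal resolution of the intersection of a rank 3 quadric with a general cubic in $\mathbb P^4$, and let $L$ be the hyperplane class. The smooth curves in $|L|$ are non-hyperelliptic of genus 4. They are therefore Brill–Noether general, and (BN) holds. But each lies on a quadric cone, so it has a pencil $A$ with $2A=K_C$ and is not Petri general. So ampleness cannot be dropped from Theorem 1.

## 6. Proof of Theorem 3

Let $g=rs$ with $r,s\ge2$, and suppose $|L|$ contains a smooth Brill–Noether general curve $C$. In part (b) this holds by Theorem 1. Degrees are taken with respect to $L$. Put
$$\mu=\frac{2g-2}{r}=2s-\frac2r,\qquad\varphi(x)=x+\frac{gx}{x+1}.$$
The function $\varphi$ is strictly increasing and strictly concave for $x\ge0$.

If $\deg D<2g-2$, sections of $D$ restrict injectively to $C$. Riemann–Roch on $C$ and the inequality $h^0h^1\le g$ then give, for $x\ge1$,
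$$h^0(D)\ge x+1\ \text{ and }\ \deg D<2g-2\quad\Longrightarrow\quad\deg D\ge\varphi(x).\tag{6.1}$$

### Minimal sheaves

Call a torsion-free sheaf $G$ *minimal of type $(p,b)$* if it has rank $p$, $b(G)=b\ge1$, and every subsheaf $G'$ of smaller rank has $b(G')\le0$. Any $p$ independent sections of such a $G$ are generically independent. So there is a morphism
$$\det:\operatorname{Gr}(p,H^0(G))\to|c_1(G)|.\tag{6.2}$$
It pulls $\mathcal O(1)$ back to the Plücker bundle, so it is finite. Hence $h^0(c_1(G))\ge pb+1$, and in particular $\deg G>0$. This observation is due to Paranjape and Ramanan [PR].

Given a torsion-free sheaf $T$, choose a subsheaf with $b>0$ of least rank, saturate it, and pass to the quotient. Repeat as long as possible. This produces a saturated subsheaf $T'\subset T$ filtered by minimal sheaves $G_i$, with $\sum b(G_i)\ge b(T)$. We call the $G_i$ *minimal factors* of $T$.

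If $T$ is a quotient of a Lazarsfeld–Mukai bundle, then $T'=T$. Indeed, every nonzero torsion-free quotient of $T$ is globally generated and not trivial, so it has $b>0$.

**Lemma 6.1.** *Let $m\ge2$, and let $p_i,b_i$ be positive integers for $1\le i\le m$. Put $x_i=p_ib_i$ and $N=(\sum p_i)(\sum b_i)$. For $0\le y\le N$,*
$$\sum x_i+y\sum\frac{x_i}{x_i+1}\ge2y-2.$$
*Equality implies $y=N$, $m=2$ and, up to order, $p_1=b_2=1$.*

*Proof.* Both sides are affine in $y$, and the inequality is strict at $y=0$. So we may take $y=N$. Put $h_i=x_i+1$, and let $\Delta$ be the left side minus the right side. If $m\ge4$, then $\Delta>0$, because $x_i/h_i\ge\frac12$.

If $m=2$, the assertion follows from
$$\Delta=(h_1+h_2)\Big(1-\frac N{h_1h_2}\Big),\qquad h_1h_2-N=(p_1b_2-1)(p_2b_1-1).$$

If $m=3$, order the terms so that $h_1\le h_2\le h_3$. We have
$$\Delta=\sum h_i-1-N\Big(\sum\frac1{h_i}-1\Big),$$
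which is positive if $h_1\ge3$. Let $h_1=2$. Then $\sum1/h_i-1\le1/h_3$. Applying the two-term bound $N\le h_1h_2$ twice gives $N\le(2h_2+1)h_3$. So $\Delta\ge h_3-h_2\ge0$. Equality would require $h_2=h_3=2$ and $N=10$, but in that case $N=9$. ∎

**Lemma 6.2.** *Let $G_1,\dots,G_m$ be minimal of types $(p_i,b_i)$. Suppose*
$$P:=\sum p_i\le r,\qquad\sum b_i\ge s,\qquad\sum\deg G_i\le\mu P.$$
*Then $P=r$ and $m\le2$. If $m=2$, the types are $(1,s-1)$ and $(r-1,1)$, and*
$$\deg G_i=\varphi(p_ib_i),\qquad h^0(c_1(G_i))=p_ib_i+1.$$

*Proof.* If $m=1$ and $P<r$, then (6.1) gives $\deg G_1\ge\varphi(Ps)\ge2Ps>\mu P$, a contradiction.

If $m\ge2$, each $G_i$ has degree less than $2g-2$. By (6.1) and Lemma 6.1 with $y=Ps$,
$$2Ps>\mu P\ge\sum\deg G_i\ge\sum\varphi(p_ib_i)\ge(2Ps-2)+(g-Ps).$$
So $(r-P)s<2$, which forces $P=r$. Then all the weak inequalities above are equalities. The assertions follow from Lemma 6.1 and (6.1). ∎

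When $m=2$, the two sheaves have slopes
$$(r+1)(s-1)\ \ge\ \mu\ \ge\ s+1,\tag{6.3}$$
the first for type $(1,s-1)$ and the last for type $(r-1,1)$. Both inequalities are strict unless $r=s=2$.

### Proof of (a)

Brill–Noether generality implies that $A$ and $K_C-A$ are globally generated. Also $\deg A=(r-1)(s+1)$.

Suppose $E=E_{C,A}$ has a saturated subsheaf $E'$ with $0<r_{E'}<r$ and slope at least $\mu$. The minimal factors of $E/E'$ have total rank $P<r$ and total degree at most $\mu P$. By Lemma 6.2, $b(E/E')<s$. Hence $b(E')>0$, and $E'$ contains a saturated minimal subsheaf $G_1$.

Apply Lemma 6.2 to $G_1$ together with the minimal factors of $E/G_1$. We find $m=2$ and $G_2=E/G_1$. If $G_1$ has type $(r-1,1)$, then $G_1=E'$, and (6.3) forces $r=s=2$, where the two types coincide. So $G_1$ always has type $(1,s-1)$.

Thus $G_1=\mathcal O_S(L-\Xi)$ with $\Xi=c_1(G_2)$. The class $\Xi$ is base point free because $G_2$ is globally generated. It satisfies $h^0(\Xi)=r$ and $\deg\Xi=\varphi(r-1)=\deg A$. If $h^1(\Xi)\ne0$, then $\Xi=(r-1)F$ with $r\ge3$, and $\deg\Xi\ge(r-1)\varphi(1)>\varphi(r-1)$, which is impossible. So $\Xi$ is a special Mukai class.

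The composite $G_1\to E\to K_C-A$ is nonzero by (2.2), since $\operatorname{Hom}(G_1,\mathcal O_S)=0$. So $\Xi|_C-A$ is effective of degree zero, and $A\cong\Xi|_C$.

Conversely, let $A=\Xi|_C$ for a special Mukai class $\Xi$. Then $H^0(\Xi)=H^0(A)$, so $E^\vee$ surjects onto $\mathcal O_S(\Xi-L)$. The subbundle $\mathcal O_S(L-\Xi)\subset E$ has degree $(r+1)(s-1)\ge\mu$. So $E$ is not stable. ∎

### Proof of (b)

The invariants give $\chi(E,E)=2$. Every such class of positive rank is represented by a semistable torsion-free sheaf [Ku, Thm. 2.1]. Let $E$ be any such sheaf. Then $H^2(E)=0$, so $b(E)\ge s$.

Take minimal factors of each slope Jordan–Hölder factor of $E$. Together they satisfy the hypotheses of Lemma 6.2. So $P=r$, and they are the factors of a filtration of $E$ of length $m\le2$. If $m=2$, neither has slope $\mu$, by (6.3). Hence $E$ is stable.

In both cases $\sum b_i=s$ and $h^0(c_1(G_i))=p_ib_i+1$. For $m=1$ this follows from $h^0(L)=rs+1$. So $b(E)=s$, $H^1(E)=0$, and all sections of the quotient $G_m$ lift to $E$.

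Each $|c_1(G_i)|$ is base point free. For $m=2$, removing a fixed part would lower the degree and contradict (6.1). The finite map (6.2) is surjective by dimension. So at every point of $S$, some $p_i$ sections of $G_i$ have nonzero determinant. Hence each $G_i$ is locally free and globally generated, and so is $E$. Thus $E$ is a Lazarsfeld–Mukai bundle.

Two such sheaves satisfy $\chi(E,E')=2$. By Serre duality there is a nonzero map between them in one direction, and by stability it is an isomorphism. ∎

**Remark 6.3.** The genus 6 surfaces of [HK, §4] are double covers of the quintic del Pezzo surface. Preimages of general anticanonical curves are smooth bielliptic members of $|L|$, and have infinitely many pencils of degree 4. So under (BN), the expected dimension statement can fail on special smooth curves. By Theorem 3(a), all but finitely many of these pencils have stable bundles. The instability statement [HK, Cor. 5.3] should therefore be read for general $C$.

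## 7. Proof of Theorem 4

Write $g=2k-2$, so that $L^2=4k-6$ and $\varphi(1)=k$.

### Upper bounds

Suppose $(S,L)$ is Brill–Noether general, with $n$ elliptic pencils of degree $k$. Their classes lie in one coset of the lattice $L^\perp\subset\operatorname{Pic}S$, which has rank at most 19. Distinct pencils $F,F'$ have $m=F\cdot F'\ge2$.

If $F-F'\in2L^\perp$, then $(F+F')/2$ is an integral class of positive square and degree $k<\varphi(2)$. This contradicts (6.1). So $n\le2^{19}$, which is less than $\mathrm{Cat}(k-1)$ for $k\ge14$.

Let $5\le k\le13$. Applying (BN) to $F+F'$ and $L-F-F'$ gives $(m+2)(m-1)\le2k-2$. Project the classes to $L^\perp\otimes\mathbb R$, change the sign of the form, and normalize. We obtain unit vectors in $\mathbb R^{19}$ with mutual inner products $1-m(4k-6)/k^2$. Their Gram matrix $(t_{ij})$ satisfies
$$\sum t_{ij}\ge0,\qquad\sum t_{ij}^2\ge n^2/19.$$

* For $k=5$, the only inner product is $-3/25$. So $n\le9<14$.
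* For $k=6$ and $k=7$, the possible inner products $(\alpha,\beta)$ are $(0,-\frac12)$ and $(\frac5{49},-\frac{17}{49})$. Summing $(t_{ij}-\alpha)(t_{ij}-\beta)$ over all $i,j$ gives $n(\frac1{19}+\alpha\beta)\le(1-\alpha)(1-\beta)$. So $n\le28<42$ and $n\le70<132$, respectively.
* A set of unit vectors in $\mathbb R^{19}$ with at most $j$ distinct mutual inner products has at most $\binom{18+j}{j}+\binom{17+j}{j-1}$ elements [DGS]. For $k=8,9$ we can take $j=2$, so $n\le209<429$. For $10\le k\le13$ we can take $j=3$, so $n\le1520<4862$.

In every case $n<\mathrm{Cat}(k-1)$.

### The lower bound

Fix distinct primes $a_1,\dots,a_{17}\equiv1\pmod3$, and put $a=\sum a_i$. Note that $3\nmid a$. Consider the rational quadratic space with basis $L,u,e_1,\dots,e_{17}$, where
$$L^2=4k-6,\qquad L\cdot u=k,\qquad u^2=a/4,\qquad e_i^2=-a_i,$$
and all other products vanish. Put $F=u-\frac12\sum e_i$, and
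$$\Lambda_0=\Big\{\sum x_ie_i:x_i\in\mathbb Z,\ \sum x_i\text{ even}\Big\},\qquad\Lambda=\mathbb ZL+\mathbb ZF+\Lambda_0.$$
For large $k$, $\Lambda$ is an even lattice of signature $(1,18)$. For $x\in\Lambda_0$,
$$(F+x)\cdot L=k,\qquad(F+x)^2=\sum a_ix_i(1-x_i)\le0.\tag{7.1}$$
Exactly $2^{16}$ of these classes have square zero.

*$\Lambda$ is a Picard lattice.* Modulo an odd prime, we may use the basis $L,u,e_i$. The block on $L,u$ is nonzero and at most one $a_i$ vanishes, so the corank is at most 2.

Modulo 2, the sixteen vectors $e_i-e_{17}$ span a nondegenerate subspace. The vector $2e_{17}$ pairs evenly with $\Lambda_0$ and oddly with $F$. So the rank modulo 2 is at least 18.

Hence the discriminant group has at most $2<22-19$ generators. By [Ni, Cor. 1.12.3], $\Lambda$ embeds primitively in the K3 lattice. Surjectivity of the period map gives a K3 surface with Picard lattice $\Lambda$.

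*$L$ can be taken ample.* Let $R=\alpha L+\beta F+x$ be a nonzero class orthogonal to $L$. If $\beta=0$, then $R^2\le-7$. Otherwise
$$R^2\le\beta^2\Big(\frac a4-\frac{k^2}{4k-6}\Big)<-2$$
for large $k$. So $L^\perp$ has no $(-2)$-classes. After reflections and a change of sign, $L$ is ample.

*(BN) holds.* Suppose $D=\alpha L+\beta F+x$ and $L-D$ form a decomposition (3.1). Their projections to the plane $\langle L,u\rangle$ lie in its closed positive cone. This confines $(\alpha,\beta)$ to a parallelogram.

As $k\to\infty$, the form on this plane, divided by $k$, tends to $2\alpha(2\alpha+\beta)$. So the parallelogram tends to
$$0\le\alpha\le1,\qquad0\le2\alpha+\beta\le2.$$
For large $k$, after exchanging $D$ and $L-D$ if necessary, we therefore have $\alpha=0$ and $\beta\in\{1,2\}$.

If $\beta=1$, then $D^2=0$ by (7.1), and $\chi(D)\chi(L-D)=2(k-1)=g$. If $\beta=2$, both $D^2$ and $(L-D)^2$ are at most $a$, so $\chi(D)\chi(L-D)\le g$ for large $k$. In both cases $\delta(D,L-D)<0$, a contradiction. So (BN) holds by Proposition 3.2.

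Finally, each of the $2^{16}$ isotropic classes in (7.1) has $h^0\ge2$ and degree $\varphi(1)$. By (6.1), it has no fixed part and $h^0=2$. So it is an elliptic pencil. ∎
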